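# Self-similar collapse and the order-disorder transition in a collection of polar self-propelled particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the onset of order among polar self-propelled particles whose alignment weakens with distance $d$ as $a_0^d$. Simulations by Pattanayak and Mishra suggested that at small $a_0$ bands disappear and the transition turns continuous. We examine the kinetic equation of this model, which assumes molecular chaos but keeps every angular harmonic, every gradient and collisions of every order. Let $\alpha$ be the slope of the polar gain with density at threshold. Whenever $\alpha\neq0$, we prove that the disordered state loses stability discontinuously: in a box of side $L$, a disturbance of size $O(1/L)$ grows to a density contrast and a current that do not depend on $L$. The growth follows an explicit Lorentzian collapse. We also construct exact solitary and periodic bands where the disordered state is still linearly stable. The condition $\alpha\ne0$ holds at every threshold of the original Vicsek model. At the simulated densities it also holds for all sufficiently small $a_0$, where $|\alpha|$ falls only as $1/\ln^2a_0$.

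## I. Introduction

Self-propelled particles that align with their neighbours start to move together when the noise is lowered. Vicsek *et al.* [1] found this transition to be continuous. Larger simulations showed a discontinuous onset with travelling bands [2], now viewed as microphase separation [3], and its phase diagram is still being refined [4].

Pattanayak and Mishra [5] gave a neighbour at distance $d$ the weight $a_0^d$. They saw no clear bands for $a_0<0.3$ and a smooth Binder cumulant at $a_0=0.05$. They concluded that lowering $a_0$ removes phase separation and makes the transition continuous, and they related this to a density dependent alignment coefficient in linearised hydrodynamics.

In truncated hydrodynamic equations, such a coefficient is known to destabilise the uniform flock [6] and to produce travelling waves [6,7]. Fluctuations can generate it [8]. Beyond hydrodynamics, Ihle derived a kinetic equation for the Vicsek model [9] and found hysteresis by solving its binary collision version numerically [10]; see [11] for recent developments. Bonilla, Trenado and Marquina [12,13] analysed its stability at small wave number, derived amplitude equations formally and integrated them numerically. Rigorous results on related kinetic models give stability below threshold [14], and exchange of stability in sufficiently small boxes [15]. To our knowledge, neither a discontinuous onset in large boxes nor the existence of bands has been proved for a kinetic Vicsek equation.

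Here we ask whether the kinetic equation itself, with no truncation, can have a continuous onset in a large system. We prove that it cannot, unless one explicit coefficient vanishes. We then compute that coefficient in the short range limit, where [5] places the continuous transition, and find that it does not vanish at the densities simulated there.

Section II defines the model and Section III the quantities we study. Section IV states the results and Section V discusses their scope. The proofs are in Appendices A–D.

## II. Model

*Microscopic model:* Particle $i$ has position $\mathbf r_i$ and heading $\mathbf n_i=(\cos\theta_i,\sin\theta_i)$. All particles are updated together by

$$
\theta_i(t+1)=\arg\Big[\sum_{j:\,d_{ij}<1}a_0^{d_{ij}}\mathbf n_j(t)+N_i\,\eta\,\boldsymbol\zeta_i\Big]+\chi_i,\qquad
\mathbf r_i(t+1)=\mathbf r_i(t)+v_0\mathbf n_i(t+1). \tag{1}
$$

The sum has $N_i$ terms and includes $j=i$. The unit vector $\boldsymbol\zeta_i$ is isotropic, and $\chi_i$ is uniform on $[-\xi,\xi]$. We take $0<a_0\le1$, $v_0>0$, $\eta\ge0$, $0\le\xi<\pi$ and $\eta+\xi>0$. The rule of [5] has $\xi=0$. The original Vicsek model has $a_0=1$ and $\eta=0$.

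*Kinetic equation:* Let $\langle\cdot\rangle$ denote the angular average, and normalise the distribution $f_t(\mathbf r,\theta)$ so that $\langle f\rangle$ is the density. Molecular chaos means that before each update the neighbours of a particle form a Poisson process of intensity $f$ [9].

Consider a reference collision, with a particle at $\mathbf y_0=0$, neighbours $\mathbf y_1,\dots,\mathbf y_N$ uniform in the unit disk, and independent uniform headings $\theta_0,\dots,\theta_N$. Let $\Theta$ be the new heading given by (1), and put $\phi_j=\theta_j-\Theta$. By rotation invariance, $\Theta$ is uniform and independent of the family $(\mathbf y_j,\phi_j)$. Writing $\mathbb E_N$ for the average over this collision, the kinetic equation is

$$
f_{t+1}(\mathbf r+v_0\mathbf n(\theta),\theta)=\mathcal C[f_t](\mathbf r,\theta)
:=e^{-M(\mathbf r)}\sum_{N\ge0}\frac{\pi^N}{N!}\,\mathbb E_N\prod_{j=0}^Nf_t(\mathbf r+\mathbf y_j,\theta+\phi_j). \tag{2}
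$$

Here $M(\mathbf r)$ is the mean number of particles within unit distance of $\mathbf r$. The map preserves positivity, and $\langle\mathcal C[f]\rangle=\langle f\rangle$. Each constant $f=\rho$ is a solution, which we call the gas. All our theorems concern (2).

## III. Analytical details

*Threshold:* In a gas of density $\rho$, a weak uniform polarisation is multiplied at each step by the gain

$$
\Lambda(\rho)=e^{-M}\sum_{N\ge0}\frac{M^N}{N!}\lambda_N,\qquad \lambda_N=\mathbb E_N\sum_{j=0}^N\cos\phi_j,\qquad M=\pi\rho. \tag{3}
$$

This function is entire. A density $\rho_c$ with $\Lambda(\rho_c)=1$ is a *threshold*. It is *regular* if

$$\alpha:=\Lambda'(\rho_c)\ne0.$$

The number $\alpha$ is the kinetic counterpart of the coefficient $\alpha_1'$ of [5].

*Nature of the onset:* We use the distinction between soft and hard loss of stability [16], made uniform in the box size. The onset is *continuous* if for every $\delta>0$ there is a $\Delta>0$ with the following property. In every periodic box, every state with $\|f_0-\rho_c\|_\infty\le\Delta$ satisfies $\|f_t-\rho_c\|_\infty\le\delta$ for all $t\geq0$. Otherwise the onset is *discontinuous*.

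*Planar states:* The solutions we construct depend on a single coordinate $x$ and are even in $\theta$. This class is preserved by (2). We write

$$\psi(\theta)=\sqrt2\cos\theta,\qquad c=v_0/\sqrt2,$$

so that streaming shifts $x$ by $c\psi$. Let $B$ be the space of even continuous functions of $\theta$, let $\Pi$ be the orthogonal projection on $1$ and $\psi$, and put $\Pi^\perp=1-\Pi$. The norm $\|\cdot\|_2$ refers to the measure $dx\,d\theta/2\pi$.

*Bounds on the collision term:* We have $\mathcal C[f](x)=\Gamma(f(x),f(x+\cdot))$, where $\Gamma$ is linear in the local value and the second argument is the restriction of $f$ to the disk. The $N$th average in (2) is a conditional expectation, given $\Theta$, of a product of independent factors. By Jensen's inequality its norm is at most the product of their norms, both in $L^\infty$ and in $L^2$ with normalised measures. Hence $\Gamma$ is entire and bounded on bounded sets in both norms.

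We write $A$ for the linearisation of $\mathcal C$ at the gas, $A(q)$ for its action at wave number $q$, and $A_0=A(0)$.

## IV. Results

*Disordered state:* The gain decides linear stability at all wavelengths.

**Theorem 1.** *For all parameters, the linearisation of (2) about the gas has $L^2$ operator norm $\max(1,\Lambda)$. Thus the gas is linearly stable exactly when $\Lambda\le1$.*

*Dependence on $a_0$:* Let $1+\varphi(w)$ be the mean of $\cos\phi_0+\cos\phi_1$ in a noiseless collision with one neighbour of weight $w$. Appendix B shows that

$$
\sigma(a_0):=2\int_0^1\varphi(a_0^s)\,s\,ds>0,\qquad \sigma(a_0)\simeq\frac{\sigma_0}{\ln^2a_0}\quad(a_0\to0), \tag{4}
$$

with a constant $\sigma_0>0$.

**Proposition 2.**

*(a) Let $\xi=0$, fix $\rho$, and let $a_0\to0$. There are noise strengths $\eta$ at which $\rho$ is a threshold, and all of them satisfy*

$$
\frac{\eta^2}{\sigma}\to\frac{4M}{M^2+3M+1},\qquad \frac{\alpha}{\sigma}\to\frac{\pi(1-M^2)}{M^2+3M+1}. \tag{5}
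$$

*In particular, if $\rho\ne1/\pi$ these thresholds are regular for all sufficiently small $a_0$.*

*(b) Let $\xi=0$ and fix any $a_0$. For all small $\eta$ there is a regular threshold, with $\pi\rho_c\simeq\eta^2/4\sigma$ and $\alpha\simeq\pi\sigma$.*

*(c) For each $\xi\in(0,\pi)$, the original Vicsek model has exactly one threshold, and it is regular.*

*(d) For any $a_0$ and $\eta$, all thresholds are regular for all but countably many $\xi$.*

The densities $0.5$ and $1$ used in [5] exceed $1/\pi$. At these densities $\alpha$ is therefore strictly negative for small $a_0$.

From now on $\rho_c$ is a regular threshold, with $\alpha$ of either sign.

*Bands:* With $N$ Poisson of mean $\pi\rho_c$, put

$$
\Lambda_2=\mathbb E\sum_j\cos2\phi_j,\qquad
D=\frac14\,\mathbb E\sum_j|\mathbf y_j|^2\cos\phi_j+\frac{v_0^2}{8}\,\frac{1+\Lambda_2}{1-\Lambda_2}.
$$

Appendix A implies $D>0$. The equation

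$$DU''=U-U^2 \tag{6}$$

has the pulse $U=\frac32\operatorname{sech}^2(X/2\sqrt D)$ and a family of periodic orbits around $U=1$.

**Theorem 3.** *Let $U_0$ be the pulse, or any periodic orbit outside a discrete exceptional set. For small $\epsilon>0$, define $\rho_g$ near $\rho_c$ by $\Lambda(\rho_g)=1-\epsilon^2$. Then (2) has an exact positive travelling wave*

$$
f_t(x,\theta)=\rho_g+\frac{\epsilon^2}{\alpha}\,U_0\big(\epsilon(x-ut)\big)\,(1+\psi(\theta))+O(\epsilon^3),\qquad u=c+O(\epsilon^2). \tag{7}
$$

*The error is uniform, and it is localised or periodic like $U_0$.*

For a periodic orbit, averaging (6) gives $\overline{U_0}=\overline{U_0^2}$, so $0<\overline{U_0}<1$. The mean density $\rho_0$ and the global velocity $V$ of the wave obey

$$
\Lambda(\rho_0)=1-\epsilon^2\big(1-\overline{U_0}\big)+O(\epsilon^3)<1,\qquad
V=\frac{\epsilon^2\,\overline{U_0}}{\sqrt2\,|\alpha|\rho_c}+O(\epsilon^3)>0 .
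$$

Permanently ordered states thus exist, in arbitrarily large boxes, at mean densities where the gas is linearly stable. For $\alpha>0$ the bands are dense. For $\alpha<0$ they are dilute and move against their polarisation, like the reverse bands of [17].

*Density phase separation:* The central result is that the gas at threshold separates from an infinitesimal seed. For $t<0$ define

$$
h_*=r_*+m_*\psi,\qquad r_*=\frac{4c}{\alpha}\,\frac{c|t|}{P},\qquad m_*=-\frac{4c}{\alpha}\,\frac{x}{P},\qquad P=x^2+c^2t^2. \tag{8}
$$

**Theorem 4.** *There are constants $\tau_0,C$ and a nonnegative solution of (2), defined for all integers $t\le-\tau_0$, such that*

$$\|f_t-\rho_c-h_*(\cdot,t)\|_2\le C/|t|. \tag{9}$$

Since $\|h_*\|_2\propto|t|^{-1/2}$, this solution emerges from the gas at $t=-\infty$. Its leading density profile is a Lorentzian of width $c|t|$ and height $4/(\alpha|t|)$, carrying the fixed excess of $4\pi c/\alpha$ particles per unit length. The interaction enters only through $\alpha$. By Theorem 1, the growth is entirely nonlinear.

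To see the mechanism, note that at leading order the two neutral amplitudes in $f=\rho_c+r+m\psi$ obey

$$\partial_tr+c\,\partial_xm=0,\qquad \partial_tm+c\,\partial_xr=\alpha rm. \tag{10}$$

These equations were obtained formally in [12], and [13] identifies them as Carleman's system with negative densities. Substitution shows that (8) solves them. Explicit solutions of Carleman's system go back to Wick [18], and we claim no priority for (8) as a solution of (10). Our contribution is to prove that the full kinetic equation follows it up to finite amplitude.

The key observation is that the linearisation of (10) about (8),

$$\mathcal L(r,m)=\big(r_t+cm_x,\;\; m_t+cr_x-\alpha r_*m-\alpha m_*r\big),$$

is a free wave equation in disguise. Put $\Box=\partial_t^2-c^2\partial_x^2$. Since $\alpha r_*=-2P_t/P$, $\alpha m_*=-2cP_x/P$ and $\Box P=0$, every function $\Psi$ satisfies

$$\mathcal L(-c\Psi_x,\Psi_t)=\big(0,\;P^{-1}\Box(P\Psi)\big). \tag{11}$$

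Corrections to (8) can therefore be found to every order by integrating along straight lines.

*Phase transition:* Placing the collapse in a box gives our main conclusion.

**Theorem 5.** *There are positive constants $\delta$, $W$ and $L_0$, depending only on the model parameters and $\rho_c$, with the following property. For every $L\ge L_0$ and every $\rho_0$ with $|\rho_0-\rho_c|\le\delta$, the periodic $L\times L$ box has a nonnegative initial state of mean density $\rho_0$ with*

$$\|f_0-\rho_0\|_\infty\le|\rho_0-\rho_c|+\frac{60(1+v_0)}{|\alpha|L}. \tag{12}$$

*At some time $t\le L$, its evolution contains a strip of width $W$ in which the mean density differs from $\rho_0$ by at least $\delta$, and the mean current $\langle f\cos\theta\rangle$ has modulus at least $\delta$.*

The seed (12) vanishes as $L\to\infty$ and $\rho_0\to\rho_c$ from either side, while the response does not. Hence **the onset is discontinuous at every regular threshold**.

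## V. Discussion

We have shown, without closure or gradient truncation, that a nonzero slope $\alpha$ forces both bands and a discontinuous onset. By Proposition 2, this covers the original Vicsek model at every noise strength. It also covers the rule of [5] at its simulated densities for all sufficiently small $a_0$. Within kinetic theory, shortening the range therefore does not lead to the continuous regime proposed in [5].

The results also suggest why such a regime was seen. For $a_0=0.05$, $\rho=1$ and $v_0=0.5$, the expansion $\varphi(w)\approx w/2-w^2/4$ gives $\sigma\approx0.08$, and (5) gives $\alpha\approx-0.1$. The collapse then displaces about 40 particles per unit length. The box used in [5] for the Binder cumulant holds only $\rho L=50$. This is a leading order estimate and not a proof, since Proposition 2(a) does not say how small $a_0$ must be. Equation (5) also predicts that at short range the bands change from dense to dilute as $\rho$ passes $1/\pi$, which simulations could test.

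Our conclusions have three limits.

1. They concern the kinetic equation with parallel update. The simulations of [5] update sequentially, and particle correlations shift the threshold and may change $\alpha$ [8].
2. Theorem 5 proves a finite excursion from suitably chosen seeds. It does not identify the final state or the jump in the stationary global velocity. Likewise, we do not claim that the small bands (7) are stable; we expect them to be critical nuclei.
3. Thresholds with $\alpha=0$ are not covered. They are the only candidates left for a continuous onset of (2), in agreement with the hydrodynamic picture of [17].

## Appendix A: Linearised study of the disordered state

Let $F_\ell(s)$ be the mean of $\cos\ell\phi$, where $\phi=\arg(s+e^{i\beta})$ and $\beta$ is uniform. Set $F_\ell(\infty)=1$, and put $g(\phi)=s\cos\phi/\sqrt{1-s^2\sin^2\phi}$. A change of variables shows that $\phi$ has density $(1+g)/2\pi$ if $s<1$. If $s\ge1$, it has density $g/\pi$ on $|\phi|<\arcsin(1/s)$.

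**Lemma A.** *For $0<s<\infty$ and $\ell\ge2$, we have $|F_\ell(s)|<F_1(s)$.*

*Proof.* For $s<1$, the function $g$ decreases strictly on $(0,\pi)$, and

$$F_\ell=\frac1\pi\int_0^\pi(-g')\,\frac{\sin\ell\phi}{\ell}\,d\phi .$$

The claim follows from $|\sin\ell\phi|<\ell\sin\phi$.

For $s\ge1$ put $z=s^{-2}$. Then $\phi$ is distributed as $\arcsin(\sqrt z\sin\beta)$. Averaging the series $\cos(\ell\arcsin x)={}_2F_1(\frac\ell2,-\frac\ell2;\frac12;x^2)$ gives $F_\ell=y_\ell(z):={}_2F_1(\frac\ell2,-\frac\ell2;1;z)$. This function solves

$$(zy_\ell')'+\frac{\ell^2y_\ell}{4(1-z)}=0 .$$

The ratio $v=y_\ell/y_1$ therefore obeys $(av')'+bv=0$, with $a=zy_1^2$ and $b=(\ell^2-1)y_1^2/[4(1-z)]$.

From $y_1=\langle\sqrt{1-z\sin^2\beta}\rangle$ we get $y_1\ge\sqrt{1-z}$ and $-y_1'\le1/(4\sqrt{1-z})$. Hence $(\ln ab)'\ge1/z>0$. Following Sonin's classical argument, consider $v^2+(av')^2/(ab)$. It equals $1$ at $z=0$, and its derivative is $(av')^2(1/ab)'\le0$. The decrease is strict near $0$ because $v'(0)\ne0$. So $|v|<1$ on $(0,1]$. ∎

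*Proof of Theorem 1.* Linearising (2), with $N$ Poisson of mean $M$, gives

$$Ah=\mathbb E\sum_{j=0}^Nh(\mathbf r+\mathbf y_j,\theta+\phi_j)-M\,\mathbb E\langle h(\mathbf r+\mathbf y,\cdot)\rangle ,$$

where $\mathbf y$ is uniform in the disk. Let $w_j=a_0^{|\mathbf y_j|}$, and let $b_j$ be the length of the sum of all the other terms in the bracket of (1). That sum is isotropic and independent of $\theta_j$. So $A$ multiplies $e^{i\mathbf q\cdot\mathbf r+i\ell\theta}$ by $1$ when $\ell=0$, and otherwise by

$$\Lambda_\ell(q)=\gamma_\ell\,\mathbb E\sum_jJ_0(q|\mathbf y_j|)\,F_{|\ell|}(w_j/b_j),\qquad \gamma_\ell=\frac{\sin\ell\xi}{\ell\xi}. \tag{A1}$$

Here $\gamma_\ell=1$ if $\xi=0$. Since $|\gamma_\ell|\le\gamma_1$, Lemma A gives $|\Lambda_\ell(q)|\le\Lambda_1(0)=\Lambda$. Streaming is unitary and acts trivially at $q=0$, so the norm is $\max(1,\Lambda)$. When $\Lambda>1$, the uniform polarisation grows. ∎

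We record three consequences for later use.

*Spectral gaps.* The bound $|\gamma_\ell|\,\mathbb E\sum_j|F_\ell|$ is strictly below $\Lambda$ for $\ell\ge2$. It tends to $0$ as $\ell\to\infty$, by the Riemann–Lebesgue lemma if $\eta>0$ and because $\gamma_\ell\to0$ otherwise. Thus, for each $q_0>0$ and uniformly for $\rho$ near $\rho_c$,

$$\sup_{\ell\ge2,\;q}|\Lambda_\ell(q)|<1,\qquad \sup_{|q|\ge q_0}|\Lambda_1(q)|<1. \tag{A2}$$

*Inversion on $B$.* Each $\phi_j$ has a density. So $A(q)$ is a convolution in $\theta$, with kernel dominated by one integrable function for all $q$ and all $\rho$ near $\rho_c$. In particular $A_0$ is compact on $B$. By (A2) and the Fredholm alternative, $1-A_0$ is invertible on $\Pi^\perp B$.

*Quadratic term.* For uniform states write $\mathcal C[\rho_c+h]=\rho_c+A_0h+Q(h,h)+O(h^3)$, with $Q$ symmetric and bilinear. Mass conservation gives $\langle Q\rangle=0$. Rotation by $\pi$ gives $\langle\psi\,\mathcal C[\rho+m\psi]\rangle=\Lambda(\rho)m+O(m^3)$. Therefore

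$$\Pi Q(r+m\psi,\,r+m\psi)=\alpha\,rm\,\psi. \tag{A3}$$

## Appendix B: Regular thresholds

By definition $\varphi(w)=F_1(w)+F_1(1/w)-1$. For $0<w\le1$, Appendix A gives

$$F_1(w)=\Big\langle\frac{w\cos^2\phi}{\sqrt{1-w^2\sin^2\phi}}\Big\rangle>\frac w2,\qquad F_1(1/w)=\Big\langle\sqrt{1-w^2\sin^2\beta}\Big\rangle\ge1-\frac{w^2}2 .$$

So $\varphi>0$, and $\varphi(w)/w\to1/2$ as $w\to0$. This proves (4), with $\sigma_0=2\int_0^\infty\varphi(e^{-s})s\,ds$. It also shows that $\sigma$ is comparable to the mean weight $\mathbb E\,a_0^{|\mathbf y|}$.

*Proof of Proposition 2(a).* Let $G_N$ be the mean of $\sum_j\cos\phi_j$ at given weights $w_1,\dots,w_N\in[0,1]$ and noise amplitude $b$. Then $\lambda_N=\mathbb E\,G_N$ at $b=(N+1)\eta$. Put

$$S=\sum_jw_j+b^2,\qquad Z_N=G_N-1-\sum_j\varphi(w_j)+\frac{b^2}4 .$$

The function $G_N$ is continuous, and it is smooth near the origin. When all weights vanish it equals $F_1(1/b)=1-b^2/4+O(b^4)$. Also, $Z_N=0$ on each $w_j$ axis. Hence $Z_N/S$ is continuous, and it vanishes on these axes and at the origin.

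Next, $|G_N-1|\le4(N+2)S$. This is trivial for $b>1/2$. For $b\le1/2$, the vector $\mathbf n_0+b\boldsymbol\zeta$ has length at least $1/2$, so the neighbours change its unit vector by at most $4\sum_jw_j$.

It follows that, for each $j$,

$$|Z_N|/S\le\omega_N\Big(b+\sum_{i\ne j}w_i\Big),$$

where $\omega_N$ is bounded and tends to $0$ at $0$. The right side is independent of $w_j$, and the weights tend to $0$ in probability as $a_0\to0$. Thus $\mathbb E|Z_N|=o(\sigma+\eta^2)$ as $a_0,\eta\to0$. Moreover $\mathbb E|Z_N|\le C(N+1)^3(\sigma+\eta^2)$. Dominated convergence in (3) gives

$$\Lambda-1=\sigma M-\frac{\eta^2}4(M^2+3M+1)+o(\sigma+\eta^2), \tag{B1}$$

and it gives the same for the derivative in $M$.

The right side of (B1) changes sign as $\eta^2/\sigma$ increases, so thresholds exist. If $\eta$ tends to a positive or infinite limit as $a_0\to0$, then $\Lambda$ tends to $\mathbb E F_1(1/[(N+1)\eta])<1$, evaluated at that limit. So all thresholds have $\eta\to0$, and (5) follows from (B1).

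*(b)* As $\eta\to0$, we have $\lambda_0=1-\eta^2/4+O(\eta^4)$ and $\lambda_1\to1+\sigma$. Since $0<\lambda_N\le N+1$, we have $\partial_M\Lambda=\lambda_1-\lambda_0+O(M)$ uniformly in $\eta$. The claim follows.

*(c)* Here $\lambda_N=\gamma_1\mathbb E|\mathbf n_0+\dots+\mathbf n_N|$. It starts from $\gamma_1<1$, increases strictly by Jensen's inequality, and is unbounded. So $\partial_M\Lambda=\mathbb E(\lambda_{N+1}-\lambda_N)>0$, and $\Lambda$ crosses $1$ once.

*(d)* By (A1), $\Lambda$ is $\gamma_1(\xi)$ times an entire function of $\rho$ that does not depend on $\xi$. That function has countably many critical values, and $\gamma_1$ is injective. ∎

## Appendix C: Travelling bands

We adapt the multiplier method of Friesecke and Pego [19]. Put $f=\rho_g+h(x-ut)$ with $u=c+\epsilon s$ and $|s|\le1$, and let $\omega=c\psi-u$. In Fourier space, (2) reads

$$\mathcal W(q)\hat h=\widehat{\mathcal N(h)},\qquad \mathcal W(q)=e^{iq\omega}-A(q).$$

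Here $A$ is taken at $\rho_g$, and the nonlinear part $\mathcal N$ satisfies $\langle\mathcal N\rangle=0$.

**Lemma C.** *For small $\epsilon$, the operator $\mathcal W(q)$ has a right inverse on $\{g\in B:\langle g\rangle=0\}$. Uniformly in $q$ and $s$,*

$$\mathcal W(q)^{-1}g=\frac{\langle\psi g\rangle\,(1+\psi)}{\epsilon^2+Dq^2-2i\epsilon sq}+O\Big(1+\frac1{|q|+\epsilon}\Big)\|g\|. \tag{C1}$$

*Proof.* Fix a small $q_0$. For $|q|\le q_0$, the block $\Pi^\perp\mathcal W\Pi^\perp$ has a bounded inverse, and we eliminate it. In the basis $(1,\psi)$,

$$\Omega:=\Pi\omega\Pi=\begin{pmatrix}-u&c\\c&-u\end{pmatrix},\qquad \Pi^\perp\omega1=0,\qquad \Pi^\perp\omega\psi=c\cos2\theta .$$

Put $\varrho=|q|+\epsilon$. Using (A1), the Schur complement is

$$\Sigma=iq\Omega-\tfrac12q^2\Omega^2+(\epsilon^2+Dq^2)\begin{pmatrix}0&0\\0&1\end{pmatrix}+O(q^2\varrho).$$

The three contributions to $D$ are $-\frac12\Lambda_1''(0)$, the term $-c^2/4$ from $\Pi\omega\Pi^\perp\omega\Pi$, and the term $c^2/[2(1-\Lambda_2)]$ from the elimination. It follows that

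$$\det\Sigma=-iqc\,\big[\epsilon^2+Dq^2-2i\epsilon sq+O(\varrho^3)\big].$$

Because $\langle g\rangle=0$ and $\Pi^\perp\omega1=0$, the reduced right side has components $O(q^2)\|g\|$ and $\langle\psi g\rangle+O(q)\|g\|$. Cramer's rule gives (C1) for $0<|q|\le q_0$. At $q=0$ we take the first term of (C1) plus $(1-A_0)^{-1}\Pi^\perp g$.

For $|q|\ge q_0$, let $Z=e^{-iq\omega}$ and work first in $L^2$. By (A2), $A(q)$ fixes constants and contracts their complement uniformly. Also $|\langle Z\rangle|=|J_0(qv_0)|$ stays away from $1$. A unit vector $g$ and its image $Zg$ therefore cannot both be close to constants. Hence $\|AZA\|$ stays away from $1$, and $\mathcal W=Z^{-1}(1-ZA)$ has a uniformly bounded inverse in $L^2$.

To pass to $B$, split the kernel of $A(q)$ into a part of $L^1$ norm at most $1/2$ and a uniformly bounded part. The second part maps $L^2$ into $B$. The equation $h=Z(g+Ah)$ then gives $h\in B$, with $\|h\|_\infty\le2\|g\|_\infty+C\|h\|_{L^2}$. ∎

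*Proof of Theorem 3.* Write $h(z)=\epsilon^2H(\epsilon z)$. Let $Y_j$ be the space with norm $\int(1+|k|)^j\|\hat H(k)\|_B\,dk$, the integral being a sum in the periodic case. It suffices to solve

$$H=\mathcal T_\epsilon\mathcal N_\epsilon(H),$$

where $\mathcal N_\epsilon(H)=\epsilon^{-4}\mathcal N(h)$ and $\mathcal T_\epsilon$ is the multiplier $\epsilon^2\mathcal W(\epsilon k)^{-1}$.

By Lemma C, $\mathcal T_\epsilon=\mathcal T_0+O(\epsilon)$ in operator norm, where

$$\mathcal T_0g=(1+\psi)\,(1-2s\partial-D\partial^2)^{-1}\langle\psi g\rangle .$$

By the bounds of Section III, $\mathcal N_\epsilon$ is analytic and uniformly bounded on balls of $Y_1$. Shifts of size $\epsilon$ cost one derivative, so $\mathcal N_\epsilon(H)=Q(H,H)+O(\epsilon)$ in $Y_0$. Since $\mathcal T_0$ maps $Y_0$ into $Y_1$, we obtain $\mathcal T_\epsilon\mathcal N_\epsilon=\mathcal T_0Q+O(\epsilon)$ on complex balls of $Y_1$. Cauchy's estimate gives the same bound for the derivatives.

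Introduce a scalar unknown $\mu$ and consider

$$H=\mathcal T_\epsilon\mathcal N_\epsilon(H)+\frac\mu\alpha\,\mathcal T_0(\psi U_0'),\qquad \int\langle H\rangle\,U_0'\,dX=0. \tag{C2}$$

At $\epsilon=0$, a solution has the form $H=(1+\psi)U/\alpha$. By (A3),

$$U-2sU'-DU''=U^2+\mu U_0' .$$

This is solved by $U=U_0$ and $\mu=-2s$.

At $s=0$, the linearisation of (C2) in $(H,\mu)$ is the identity plus a compact operator, because $\mathcal T_0$ is smoothing and has rank one in $\theta$, and $U_0$ is localised or periodic. An element of its kernel satisfies $v-Dv''-2U_0v=\mu U_0'$. Multiplying by $U_0'$ and integrating gives $\mu=0$.

For the pulse, every decaying solution $v$ is a multiple of $U_0'$. The same holds for periodic $v$ whenever the period has nonzero derivative with respect to the energy of (6). The period is analytic and diverges at the pulse, so this excludes only a discrete set of orbits. The last condition in (C2) now gives $v=0$. Thus the linearisation is invertible.

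For $|s|\le s_0$ and $\epsilon$ small, the contraction principle gives a solution of (C2) with

$$H=(1+\psi)U_0/\alpha+O(\epsilon),\qquad \mu=-2s+O(\epsilon).$$

It depends continuously on $s$, since $\mathcal T_\epsilon$ is strongly continuous in $s$. By the intermediate value theorem, $\mu=0$ for some $s=O(\epsilon)$. The norm of $Y_1$ controls the supremum, so (7) holds and $f>0$. ∎

## Appendix D: The collapse

We construct an approximate solution of arbitrarily high order and then solve from the distant past. This strategy is due to Merle and to Grenier [20].

*Function classes:* Put $R=\sqrt P$. Let $S^k$ be the set of smooth functions of $(x,t)$, scalar or $B$-valued, that are defined on some half plane $t\le-t_0<0$ and satisfy

$$\|\partial^\beta h\|\le C_\beta R^{k-|\beta|}\quad\text{for all }\beta .$$

Orders add under products, and bounded shifts preserve each class. We have $h_*\in S^{-1}$. The half plane may shrink finitely many times below.

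**Lemma D.** *Let $k$ be a non-integer, $G\in S^k$ scalar, and $\mathbf v$ a constant direction in the $(x,t)$ plane pointing to the past. Then $\mathbf v\cdot\nabla\Phi=G$ has a solution $\Phi\in S^{k+1}$.*

*Proof.* For a point $\mathbf z$ of the half plane and $s\ge0$, we have $R(\mathbf z+s\mathbf v)\ge\mathrm{const}\,(R(\mathbf z)+s)$. If $k<-1$, take

$$\Phi(\mathbf z)=-\int_0^\infty G(\mathbf z+s\mathbf v)\,ds .$$

Otherwise let $J$ be the least integer above $k+1$. Subtract from the integrand its Taylor polynomial in $\mathbf z$ of degree $J-1$ at a fixed point. The integral then converges, and its derivatives of order at least $J$ have the required bounds. The lower derivatives are bounded by integrating from the fixed point.

The derivatives of order $J-1$ of $\mathbf v\cdot\nabla\Phi-G$ vanish. So this difference is zero or a polynomial of degree at most $J-2$. It is removed by adding to $\Phi$ a polynomial of degree at most $J-1<k+1$. ∎

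**Corollary.** *For non-integer $p$ and $G_0,G_1\in S^{-p-1}$, the equation $\mathcal L(r,m)=(G_0,G_1)$ has a solution in $S^{-p}$.*

*Proof.* Choose $r_1\in S^{-p}$ with $\partial_tr_1=G_0$, and put $(r,m)=(r_1-c\Psi_x,\Psi_t)$. By (11), we need

$$\Box(P\Psi)=P\,(G_1-c\,\partial_xr_1+\alpha m_*r_1)\in S^{1-p}.$$

Apply Lemma D along the two characteristic directions. This gives $P\Psi\in S^{3-p}$, and hence $\Psi\in S^{1-p}$. ∎

*Approximate solution:* For $h\in S^{-1}$ define the residual

$$\operatorname{Res}(h)=\rho_c+h(x+c\psi,\theta,t+1)-\mathcal C[\rho_c+h].$$

Expand the shifts and the analytic map $\Gamma$ by Taylor's formula. The operator $A$ has no first derivative term, because the directions of the $\mathbf y_j$ are independent of the angles $\phi_j$. Therefore

$$\operatorname{Res}(h)=(1-A_0)h+(\partial_t+c\psi\,\partial_x)h-Q(h,h)+\mathcal E(h). \tag{D1}$$

In every term of $\mathcal E$, the number of factors of $h$ plus the number of derivatives is at least three. So $\mathcal E(h)\in S^{-3}$, and $\mathcal E(h+g)-\mathcal E(h)\in S^{-p-2}$ whenever $g\in S^{-p}$ with $p\ge1$.

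Fix an irrational $\nu\in(\frac12,1)$. We claim that for each $p=1+\nu,1+2\nu,\dots$ there is an $h$ with

$$h-h_*\in S^{-1-\nu},\qquad \Pi^\perp\operatorname{Res}(h)\in S^{-p},\qquad \Pi\operatorname{Res}(h)\in S^{-p-1}. \tag{D2}$$

For $p=1+\nu$ take $h=h_*$. Indeed $(1-A_0)h_*=0$, and by (A3) the projection of the next two terms of (D1) is the system (10), which $h_*$ solves.

Given (D2), make two corrections.

1. Add $-(1-A_0)^{-1}\Pi^\perp\operatorname{Res}(h)\in S^{-p}$ to $h$. By (D1), the whole residual now lies in $S^{-p-1}$.
2. Add $g=r+m\psi\in S^{-p}$, where $\mathcal L(r,m)$ equals minus the two components of $\Pi\operatorname{Res}$. The Corollary provides this $g$.

The second correction changes the residual by $(\partial_t+c\psi\partial_x)g-2Q(h_*,g)$, up to a term in $S^{-p-1-\nu}$. The projection of this change is $\mathcal L(r,m)$, and its other part lies in $S^{-p-1}$. So (D2) holds with $p+\nu$ in place of $p$, which proves the claim.

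Consequently, for any $n$ there are an approximate solution $h^a$ and a time $\tau_0$ such that, for $\tau=-t\ge\tau_0$,

$$\|\operatorname{Res}(h^a)\|_2\le\tau^{-n-1},\qquad \|h^a\|_\infty\le\frac7{|\alpha|\tau},\qquad \|h^a-h_*\|_2\le\frac C\tau. \tag{D3}$$

The constant $7$ does not depend on $n$, because $|h_*|\le4\sqrt3/(|\alpha|\tau)$ and $h^a-h_*\in S^{-1-\nu}$.

*Proof of Theorem 4.* For a planar function $g$, let $|g|_x$ be its $L^2$ norm on the disk centred at $x$, with normalised measure. Then

$$\sup_x|g|_x\le\|g\|_2,\qquad \int|g|_x^2\,dx=\|g\|_2^2 .$$

Recall that $\Gamma$ is linear in its first argument and analytic in its second. Hence there is a constant $K$ such that, when $\|h\|_\infty,\|g\|_2,\|g'\|_2\le1$,

$$\big\|\mathcal C[\rho_c+h+g]-\mathcal C[\rho_c+h+g']-A(g-g')\big\|_2\le K\big(\|h\|_\infty+\|g\|_2+\|g'\|_2\big)\|g-g'\|_2. \tag{D4}$$

Put $\kappa=K(7/|\alpha|+2)$. Choose $n>\kappa+1$, and only then choose $h^a$ as in (D3). Enlarge $\tau_0$ so that $\|h^a\|_\infty<\min(1,\rho_c/4)$.

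Start (2) at time $-T$ from $\rho_c+h^a$, and write the solution as $\rho_c+h^a+g_t$. At threshold $\|A\|=1$ by Theorem 1, and streaming is unitary. So if $\|g_{-\tau}\|_2\le\tau^{-n}$, then (D3) and (D4) give

$$\|g_{-\tau+1}\|_2\le\Big(1+\frac\kappa\tau\Big)\tau^{-n}+\tau^{-n-1}\le(\tau-1)^{-n}.$$

By induction,

$$\|g_{-\tau}\|_2\le\tau^{-n}\qquad(\tau_0\le\tau\le T), \tag{D5}$$

uniformly in $T$.

Two such solutions, started at $-T$ and at $-T'<-T$, differ by at most $T^{-n}$ at time $-T$. By (D4), they differ by at most $T^{-n}(T/\tau)^\kappa$ at time $-\tau$. They therefore converge as $T\to\infty$. The limit is a nonnegative solution of (2), and (D3) and (D5) give (9). ∎

*Proof of Theorem 5.* On the interval $0\le x\le c\tau$, at time $-\tau$, the profile (8) has mean excess density $\pi/(\alpha\tau)$ and mean current $-\sqrt2\ln2/(\alpha\tau)$. By (D3), (D5) and the Cauchy–Schwarz inequality, the solution started at $-T$ has the same means up to $O(\tau^{-3/2})$, uniformly in $T$.

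Fix an integer $\tau_1\ge\tau_0$ so large that these errors are below $1/(4|\alpha|\tau_1)$. Set

$$\delta=\frac1{2|\alpha|\tau_1},\qquad W=c\tau_1,$$

and enlarge $\tau_1$ if necessary so that $\delta<\rho_c/4$. For $|\rho_0-\rho_c|\le\delta$, the mean density on this interval then differs from $\rho_0$ by at least $\delta$. The mean current has modulus at least $\delta$.

In a box of side $L$, take $T=\lfloor L/[8(1+v_0)]\rfloor$. Let the initial state equal $\rho_c+h^a(\cdot,-T)$ on $|x|\le L/4$. On the other half of the box, let it be the constant that makes the mean density $\rho_0$. This state is nonnegative, and

$$\|f_0-\rho_0\|_\infty\le|\rho_0-\rho_c|+\frac7{|\alpha|T},$$

which gives (12) for large $L$.

In (2), information travels at most $1+v_0$ per step. After $T-\tau_1$ steps, the solution in the box therefore agrees on $|x|\le L/8$ with the solution on the line. For large $L$ this region contains the strip $0\le x\le W$. ∎
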